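# A Gumbel law for the largest projection of a random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sisto and Taylor proved that the largest subsurface projection $M_n$ of a random walk lies between $C^{-1}\log n$ and $C\log n$ with probability tending to one. Under their hypotheses, we prove that $M_n/\log n$ converges almost surely, and we determine the distribution of $M_n$ up to a bounded shift. For mapping class groups, $\mathrm{Out}(F_N)$ and quasiconvex subgroups we obtain $M_n=\theta^{-1}\log n+O_{\mathbb P}(1)$, with Gumbel tails and with $\theta$ given by the Green function. We also find the exact asymptotics of the systole of a random punctured torus bundle.

## 1. Introduction

### The setting

Let $G$ be a finitely generated group. A *projection system* [ST] consists of a transitive $G$-set $\mathcal S=GY$, pseudometrics $d_Z$ on $G$ for $Z\in\mathcal S$, and a symmetric $G$-invariant relation $\pitchfork$ ("transverse") on $\mathcal S$. For some constants $B>0$ and $s$ they satisfy:

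- **(P1)** $d_{gZ}(gx,gy)=d_Z(x,y)$, and the $d_Z$ are uniformly Lipschitz for the word metric.
- **(P2)** If $aY\pitchfork bY$, then $\min\{d_{aY}(b,x),d_{bY}(a,x)\}<B$ for all $x\in G$.
- **(P3)** Among any $s$ distinct elements of $\mathcal S$, two are transverse.

Put $H=\mathrm{Stab}(Y)$, and $|h|=d_Y(1,h)$ for $h\in H$.

Let $\mu$ be a finitely supported probability measure on $G$, with random walk $(w_n)$ and reflection $\check\mu(g)=\mu(g^{-1})$. Our standing assumption **(A)** is that for each $\nu\in\{\mu,\check\mu\}$ there is $p\ge1$ with the following properties.

- **(A1)** There are $h_1,h_2\in\operatorname{supp}\nu^{*p}$ such that every $Z$ is transverse to $h_1Y$ or to $h_2Y$.
- **(A2)** There are $x_1,x_2\in\operatorname{supp}\nu^{*p}$ with $d_Y(x_1g,x_2g)\ge2B$ for all $g\in G$.
- **(A3)** There are $c_0>0$ and $a_k\in H\cap\operatorname{supp}\nu^{*pk}$ with $|a_k|\ge c_0k$ for all $k\ge1$.

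For $p=1$ these are three of the four conditions defining an *admissible* measure in [ST]. We do not need the fourth. The object of study is
$$M_n=\sup_{Z\in\mathcal S}d_Z(1,w_n).$$

### Previous results

Sisto [Si] proved logarithmic upper bounds on $M_n$ for relatively hyperbolic groups and mapping class groups. Sisto and Taylor [ST, Theorems 1.1 and 2.3] proved that for every admissible measure,
$$\mathbb P(C^{-1}\log n\le M_n\le C\log n)\to1 .$$
To my knowledge this has remained the best estimate in these settings, and convergence of $M_n/\log n$ was not known. Qing and Tiozzo [QT] found an exact constant, in probability, for a different model: excursions in vertex groups of right-angled Artin groups under counting measure. The classical prototypes are the laws for longest runs and maximal segmental sums [ER, KD].

The systole of a random mapping torus has order $1/\log^2n$. This is due to Rivin [Ri] for the punctured torus and to [ST] for closed surfaces. Feller, Sisto and Viaggi [FSV] proved an upper bound of that order for random Heegaard splittings.

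### New results

For $t\in\mathbb R$ define
$$f_Z(t)=\mathbb P\big(\exists k\ge0:\ d_Z(1,w_k)\ge t\big),\qquad F(t)=\sup_Z f_Z(t).$$

**Theorem A.** *Assume (A). The limit $\theta=\lim_{t\to\infty}-t^{-1}\log F(t)$ exists and lies in $(0,\infty)$, and*
$$M_n/\log n\longrightarrow1/\theta\quad\text{almost surely.}$$
*There are $C,c>0$ such that, with $\varepsilon_n=Ce^{-cn^{1/10}}$,*
$$e^{-nF(t-C)}-\varepsilon_n\le\mathbb P(M_n<t)\le e^{-nF(t+C)}+\varepsilon_n\qquad(n\ge1,\ t\in\mathbb R).\tag{1}$$
*If $b_n=\sup\{t:F(t)\ge1/n\}$, then $\mathbb P(|M_n-b_n|\ge r)\le Ce^{-cr}$ for all $n\ge1$ and $r\ge0$.*

Call $\mu$ *irreducible* if its support generates $G$ as a semigroup. Let $\mathcal G(x)=\sum_{k\ge0}\mathbb P(w_k=x)$ be the Green function. We consider two conditions on $H$.

- **(E1)** $H$ acts isometrically on a geodesic hyperbolic space with two independent loxodromics, and $|h|=d(o,ho)+O(1)$ for a base point $o$.
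- **(E2)** On some finite-index subgroup of $H$, we have $|h|=\max_j\chi_j(h)+O(1)$ for finitely many quasimorphisms $\chi_j$.

**Theorem B.** *Assume (A), and let $\mu$ be irreducible. Then*
$$\theta=\sup\Big\{\kappa:\ \sum_{h\in H}\mathcal G(h)e^{\kappa|h|}<\infty\Big\}.\tag{2}$$
*If (E1) or (E2) holds, then $F(t)\asymp e^{-\theta t}$ for $t\ge0$. Consequently $b_n=\theta^{-1}\log n+O(1)$, and for some $C$ and all $x\in\mathbb R$,*
$$\exp(-e^{-x+C})-\varepsilon_n\le\mathbb P(\theta M_n-\log n<x)\le\exp(-e^{-x-C})+\varepsilon_n.\tag{3}$$

**Corollary C.** *Let $\mu$ be finitely supported and irreducible, not necessarily symmetric. In each of the following settings of [ST, Theorem 1.1], $M_n/\log n$ converges almost surely to a constant $1/\theta\in(0,\infty)$.*

1. *The mapping class group of a closed surface of genus at least 2, with all proper subsurfaces, or those of one type other than pairs of pants.*
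2. *$\mathrm{Out}(F_N)$, $N\ge3$, with all proper free factors of rank at least 2, or those of one such rank.*
3. *A hyperbolic group, with the cosets of an infinite quasiconvex subgroup of infinite index.*
4. *A relatively hyperbolic group whose peripheral subgroups are proper and contain undistorted elements, with the cosets of one peripheral subgroup $H$.*

*The Gumbel estimate (3) holds in cases 1–3. It holds in case 4 if $H$ is virtually abelian or hyperbolic.*

Projection distances are only canonical up to a bounded additive error, so a bounded shift is the natural limit of precision. The shift in (3) cannot be removed, because $M_n$ may be integer valued. Section 5 gives an example where $b_n$ has a $\log\log n$ term, so (3) does need a hypothesis beyond (A).

For a hyperbolic $f\in\mathrm{SL}_2(\mathbb Z)$, let $\mathbf M(f)$ be the punctured torus bundle with monodromy $f$. Let $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Let $y_0>0$ be the height of the lowest point of the Maskit slice, a universal constant defined in Section 6.

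**Theorem D.** *Let $\mu$ be finitely supported and irreducible on $\mathrm{SL}_2(\mathbb Z)$. Almost surely,*
$$\operatorname{sys}(\mathbf M(w_n))\,\log^2n\longrightarrow2\pi y_0\theta^2,\qquad\text{where}\quad\theta=\min_\pm\lim_{k\to\infty}-\tfrac1k\log\mathcal G(T^{\pm k}).$$

We do not prove the analogue of Theorem D for closed fibres.

### Conventions

The letters $C,c$ denote positive constants that may change from line to line. They never depend on $n$, $t$ or $Z$. A *word* is a product of elements of $\operatorname{supp}\mu$. Fix $L\ge1$ such that $d_Z(g,gx)\le L$ whenever $x$ is a generator of $G$ or $x^{\pm1}\in\operatorname{supp}\mu$.

We use two facts repeatedly.

- If $Z$ is determined at a stopping time $\tau$, the conditional probability that $d_Z(w_\tau,w_k)\ge t$ for some $k\ge\tau$ is $f_{w_\tau^{-1}Z}(t)\le F(t)$.
- The reversed path $(w_i^{-1}w_{i-k})_{0\le k\le i}$ is a $\check\mu$-walk, independent of the steps after time $i$.

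Quantities attached to $\check\mu$ carry a check. Everything proved for $\mu$ also holds for $\check\mu$.

## 2. A single projection

**Lemma 1.** *For $t,r\ge0$,*
$$f_Z(t+r+L)\le f_Z(t)F(r).\tag{4}$$
*The limit $\theta$ exists in $(0,\infty)$, and $F(t)\ge e^{-\theta(t+L)}$ for $t\ge0$.*

*Proof.* When $d_Z(1,w_k)$ first reaches $t$, it is at most $t+L$. The strong Markov property gives (4).

Put $C_1=B+2pL$. We recall the replacement argument of [ST, Lemma 3.1]. Given $Z=zY$, choose $h\in\{h_1,h_2\}$ with $hY\pitchfork Z$. For any $g$, (A2) gives $j$ with $d_{hY}(z,hx_jg)\ge B$. Then $d_Z(h,hx_jg)<B$ by (P2). Conditioning on the steps after time $2p$, we find $\epsilon>0$ such that
$$\mathbb P(d_Z(1,w_n)\le C_1)\ge\epsilon\quad\text{for all }n,Z.$$
For $n<2p$ this is trivial.

Let $t_j=3j(C_1+L)$, and let $\tau_j$ be the first time $d_Z(1,w_k)\ge t_j$. Given $\tau_j\le n$, the event $|d_Z(1,w_n)-t_j|\le C_1+L$ has conditional probability at least $\epsilon$. These events are disjoint for different $j$, so $J\epsilon\,\mathbb P(\tau_J\le n)\le1$. Hence $F(t_J)\le1/(J\epsilon)$, and $F(t)\to0$.

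By (4), the nondecreasing function $\varphi(t)=-\log F(t-L)$ is superadditive on $[L,\infty)$. By Fekete's lemma, $\varphi(t)/t$ converges to its supremum $\theta$. This is positive because $F\to0$. It is finite because (A3) gives $F(c_0k)\ge c^k$. ∎

In particular, multiplicative constants can be absorbed into shifts:
$$\text{for every }A\text{ there is }C\text{ with }AF(t+C)\le F(t)\text{ for all }t\ge0.\tag{5}$$

The next lemma says that projections freeze exponentially fast, uniformly in $Z$. Its proof is in the spirit of the linear progress arguments of [Go, GS], but it uses no hyperbolic space.

**Lemma 2.** *For all $Z\in\mathcal S$ and $m\ge0$,*
$$\mathbb P\big(\exists k\ge m:\ d_Z(w_m,w_k)>2C_1\big)\le Ce^{-cm},\qquad\mathbb P(w_mZ=Z)\le Ce^{-cm}.$$

*Proof.* Fix $R>C_1+L$ with $F(R-L)\le1/4$. For $U,U'\subset G$, write $U\Subset U'$ if some $W\in\mathcal S$, called a witness, satisfies
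$$d_W(x,y)\ge R\quad\text{for all }x\in U,\ y\notin U'.$$
This implies $U\subset U'$. Let $\Phi(x)=\Phi_Z(x)$ be the largest $k\ge0$ for which there is a chain
$$x\in U_k\Subset\cdots\Subset U_0,\qquad\operatorname{diam}_{d_Z}U_0\le2C_1.\tag{6}$$
Since $R>L$, the set $U_0$ contains the word ball of radius $k$ about $x$. As $d_Z$ is unbounded, $\Phi(x)$ is finite. Also $\Phi_{gZ}(gx)=\Phi_Z(x)$.

*Step 1: losing depth is unlikely.* Take a chain (6) with $k=\Phi(x)$. Let $\tau_j$ be the first exit time of $(xw_n)$ from $U_j$. At time $\tau_j$ the walk is one step from $U_j$. To leave $U_{j-1}$ it must then move by at least $R-L$ in the corresponding witness, which has conditional probability at most $1/4$. Hence
$$\mathbb P(\tau_{k-j}<\infty)\le4^{-j}\qquad(0\le j\le k).\tag{7}$$
The loss $\Delta=\Phi(x)-\min_{n\ge0}\Phi(xw_n)$ therefore satisfies $\mathbb P(\Delta>j)\le4^{-j}$, so $\mathbb E2^\Delta\le3$. Define $v(x)=\mathbb E\sup_{n\ge0}2^{-\Phi(xw_n)}$. Then
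$$2^{-\Phi}\le v\le3\cdot2^{-\Phi},\qquad\mathbb Ev(xw_1)\le v(x).$$

*Step 2: depth can be gained in bounded time.* Put $D_W(x)=\{y:d_W(x,y)\le C_1\}$. We claim that for all $W$ and $x$ there are $W'$ and a word $g$ of uniformly bounded length with
$$D_{W'}(xg)\Subset D_W(x).\tag{8}$$
Write $W=aY$, and choose $h\in\{h_1,h_2\}$ with $W'=xhY\pitchfork W$. By (A3), fix a word $f\in H$ with $|f|\ge2(C_1+R+B)$. One of $g\in\{h,hf\}$ satisfies $d_{W'}(a,xg)\ge C_1+R+B$. If $y\notin D_W(x)$, then $d_W(xh,y)\ge B$, so $d_{W'}(a,y)<B$ by (P2). Thus $W'$ witnesses (8).

Now let $k=\Phi(x)$. If $k\ge1$, let $W$ witness $U_k\Subset U_{k-1}$ in (6). Then $D_W(x)\subset U_{k-1}$, because $R>C_1$. If $k=0$, take $W=Z$ and $U_0=D_Z(x)$. In either case, five applications of (8) give a word $g$ with $\Phi(xg)\ge k+4$. Its length $l$ is at most a uniform constant $l_0$, and $v(xg)\le v(x)/4$.

*Step 3: contraction.* The variable $\zeta=v(xw_l)/v(x)$ has mean at most 1. It is at most $1/4$ with probability at least a uniform $\epsilon'>0$. The identity $2\sqrt\zeta=1+\zeta-(1-\sqrt\zeta)^2$ gives $\mathbb E\sqrt\zeta\le1-\epsilon'/8$.

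By Jensen's inequality, $\sqrt{v(xw_n)}$ is a supermartingale. So $\mathbb E\sqrt{v(xw_{l_0})}\le(1-\epsilon'/8)\sqrt{v(x)}$ for all $x$. Iterating,
$$\mathbb E\,2^{-\Phi(w_m)/2}\le Ce^{-cm}\,2^{-\Phi(1)/2}.\tag{9}$$

By (7) with $j=k$, the first probability in the lemma is at most $\mathbb E4^{-\Phi(w_m)}$, and (9) bounds this. If $w_mZ=Z$, then $\Phi(w_m)=\Phi(1)$ by equivariance. So (9) and Markov's inequality give the second estimate. ∎

From now on, fix $K>4B+L$ such that $K>2C_1$ and $F(K)\le1/4$, for both $\mu$ and $\check\mu$.

## 3. Summing over projections

Part (a) of the next lemma is a form of [ST, Proposition 5.1].

**Lemma 3.** *Let $x_0,\dots,x_n$ be a path with steps in $(\operatorname{supp}\mu)^{\pm1}$.*

*(a) At most $sn$ elements $Z$ have $d_Z(x_0,x_n)\ge4B+L$.*

*(b) If $s$ distinct elements $Z$ have $d_Z(x_0,x_n)\ge t\ge K$, then there are $k,Z,Z'$ with $d_Z(x_0,x_k)\ge t-K$ and $d_{Z'}(x_k,x_n)\ge t-K$.*

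*Proof.* Suppose that $Z=aY$ and $Z'=bY$ are transverse, and that $x_0,x_n$ are at distance at least $2B$ in both. By (P2), after exchanging $Z$ and $Z'$ if necessary, $d_{Z'}(a,x_0)<B$. Then $d_{Z'}(a,x_n)>B$, so $d_Z(b,x_n)<B$. Applying (P2) to $x_k$ gives, for every $k$,
$$d_Z(x_k,x_n)<2B\quad\text{or}\quad d_{Z'}(x_0,x_k)<2B.\tag{10}$$

For (a), assign to $Z$ the first $k$ with $d_Z(x_0,x_k)\ge2B$. Then also $d_Z(x_k,x_n)\ge2B$. By (10), transverse elements receive different indices. By (P3), each index is used fewer than $s$ times.

For (b), choose a transverse pair by (P3). Apply (10) at the first $k$ with $d_{Z'}(x_0,x_k)\ge2B$. ∎

In particular, the supremum defining $M_n$ is attained whenever $M_n\ge K$. Put $u(Z)=f_Z(2K)$ and $M_n^*=\max_{k\le n}M_k$.

**Lemma 4.** *We have $\sum_Zu(Z)^2<\infty$. Moreover, $\mathbb P(M_n^*\ge t)\le CnF(t-6K)$ for all $n\ge1$ and $t\in\mathbb R$.*

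*Proof.* Let $u_m(Z)=\mathbb P(\exists k\le m:d_Z(1,w_k)\ge K)$. Lemma 3 gives $\sum_Zu_m(Z)\le sm^2$. Lemma 2 gives $u\le u_m+C_2\rho^m$ for fixed constants $C_2\ge1$ and $\rho\in(0,1)$. Therefore
$$\#\{Z:u(Z)\ge2C_2\rho^m\}\le sm^2\rho^{-m},$$
and $\sum_Zu(Z)^2\le C\sum_{m\ge1}m^2\rho^m<\infty$.

The second claim is trivial for $t\le6K$. Suppose $d_Z(1,w_k)\ge t>6K$ with $k\le n$. Let $i$ be the first time with $d_Z(1,w_i)\ge2K$, and put $W=w_i^{-1}Z$. Then
$$d_W(1,w_i^{-1})\ge2K,\qquad d_W(1,w_i^{-1}w_k)\ge t-3K\ \text{ for some }k\ge i.$$
For fixed $i$ and $W$, these two events are independent. The first has probability at most $\check u(W)$. By (4), the second has probability at most $u(W)F(t-6K)$. Sum over $i\le n$ and over $W$, using $\sum_W u(W)\check u(W)<\infty$. ∎

## 4. Proof of Theorem A

We first prove (1), for which we may assume that $n$ is large. Put $m=\lceil n^{1/10}\rceil$. Call a quantity *negligible* if it is $O(e^{-cm})$ uniformly in $t$.

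Let $\Omega_n$ be the event that, whenever $0\le i\le j\le n$ and $d_Z(w_i,w_j)\ge K$,
$$d_Z(1,w_{i-m})<K\ \text{ if }i\ge m,\qquad d_Z(w_{j+m},w_n)<K\ \text{ if }j+m\le n.$$
Condition on the steps between $i$ and $j$. By Lemma 3, at most $sn$ pairs $(w_i^{-1}Z,w_j^{-1}Z)$ need to be considered. Apply Lemma 2 to the reversed past and to the future. This gives $\mathbb P(\Omega_n^c)\le Cn^3e^{-cm}$, which is negligible.

### The left inequality in (1)

Let $t\ge9K$. For integers $0\le l\le n/m$, let $E_l$ be the event that
$$d_Z(w_{lm},w_k)\ge t-3K\quad\text{for some }Z\text{ and some }k\in[lm,(l+2)m].$$
Suppose that $\Omega_n$ holds and $d_Z(1,w_n)\ge t$. Let $j$ be the first time with $d_Z(1,w_j)\ge K$. Put $l=\lfloor j/m\rfloor$ and $k=\min(j+m,n)$. Then $d_Z(1,w_{lm})<2K$ and $d_Z(w_k,w_n)<K$, so $E_l$ occurs.

The events $E_l$ have a common probability $p_0$, and $p_0\le CmF(t-9K)$ by Lemma 4. Each $E_l$ is independent of the family $\{E_{l'}:|l'-l|\ge2\}$. If $p_0\le1/8$, then $p_0\le2p_0(1-2p_0)^2$. The Lovász local lemma [AS, Lemma 5.1.1] then gives
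$$\mathbb P\Big(\bigcap_lE_l^c\Big)\ge(1-2p_0)^{n/m+1}\ge e^{-CnF(t-9K)}.$$
If $p_0>1/8$, the last expression is itself negligible. In both cases, $\mathbb P(M_n<t)\ge e^{-CnF(t-9K)}$ up to a negligible error.

By (5), this proves the left inequality of (1) for $t\ge C$. For $t<C$ it is trivial, because $e^{-nF(t-C)}=e^{-n}$.

### The right inequality in (1)

First let $\frac1{2\theta}\log n\le t\le c_1m$, where $c_1>0$ is a small constant. Put $P=F(t+6K)$, and choose $W$ with $f_W(t+6K)\ge P/2$.

Since $F(K)\le1/4$, with probability at least $3P/8$ we have $d_W(1,w_k)\ge t+5K$ for all large $k$. Lemma 2 now gives
$$\mathbb P\big(d_W(1,w_m)\ge t+4K\big)\ge3P/8-Ce^{-cm}\ge P/4.\tag{11}$$
The last step holds for small $c_1$, because $P\ge e^{-\theta(c_1m+7K)}$.

By Lemma 2, fix an integer $q$ such that $\sum_{j\ge1}\mathbb P(\check w_{jq}Z=Z)\le1/4$ for all $Z$. For each multiple $i$ of $q$ in $[m,2m]$, put $Z_i=w_iW$. Let $A_i$ be the event that all of the following hold:

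1. $d_{Z_i}(w_k,w_i)<K$ for all $k\le i$, and $w_kW\ne Z_i$ for all multiples $k$ of $q$ with $0\le k<i$;
2. $d_{Z_i}(w_i,w_{i+m})\ge t+4K$;
3. $d_{Z_i}(w_{i+m},w_k)<K$ for all $k\ge i+m$.

By time reversal, the first condition has probability at least $1/2$. Given the earlier steps, the second has probability at least $P/4$ by (11), and the third has probability at least $3/4$. So $\mathbb P(A_i)\ge3P/32$.

Let $X$ be the number of $Z$ with
$$d_Z(w_m,w_{3m})\ge K\quad\text{and}\quad d_Z(1,w_{4m})\ge t+2K.$$
Each $A_i$ that occurs contributes $Z_i$ to this count, and these contributions are distinct. Hence $\mathbb EX\ge cmP$.

Lemma 3(a) gives $X\le4sm$. Lemma 3(b), independence and Lemma 4 give
$$\mathbb P(X\ge s)\le\sum_{k=0}^{4m}\mathbb P(M_k\ge t)\,\mathbb P(M_{4m-k}\ge t)\le Cm^3F(t-6K)^2.$$
Therefore
$$cmP\le\mathbb EX\le s\,\mathbb P(X\ge1)+Cm^4F(t-6K)^2.$$
By Lemma 1, $F(t-6K)^2/P=e^{-(\theta+o(1))t}\le n^{-1/2+o(1)}$, while $m^3=O(n^{3/10})$. So the last term is $o(mP)$, uniformly in our range of $t$. We conclude that $\mathbb P(X\ge1)\ge cmP$.

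Take $\lfloor n/4m\rfloor$ disjoint blocks of $4m$ steps in $[0,n]$. The copies of $\{X\ge1\}$ in these blocks are independent. If one of them occurs and $\Omega_n$ holds, then $M_n\ge t$. Hence
$$\mathbb P(M_n<t)\le e^{-cnF(t+6K)}+\mathbb P(\Omega_n^c),$$
and (5) gives the claim in this range.

At $t=\frac1{2\theta}\log n$ this bound is negligible, so monotonicity handles smaller $t$. For $t>c_1m$, the quantity $1-e^{-nF(t+C)}\le nF(t)$ is negligible and there is nothing to prove. This proves (1).

### The remaining assertions

Fix $\delta\in(0,1)$. By (1) and Lemma 1,
$$\mathbb P\big(\theta M_n<(1-\delta)\log n\big)\le\exp(-n^{\delta+o(1)})+\varepsilon_n,$$
which is summable. By Lemma 4, $\mathbb P(\theta M_n^*\ge(1+\delta)\log n)\le n^{-\delta+o(1)}$, which is summable along powers of 2. Since $M_n^*$ is nondecreasing, Borel–Cantelli shows that both $M_n/\log n$ and $M_n^*/\log n$ tend to $1/\theta$ almost surely.

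Finally, (4) gives $nF(b_n+r)\le Ce^{-cr}$ for $r\ge1$, and $nF(b_n-r)\ge ce^{cr}$ for $1\le r\le b_n$. The bound on the upper tail of $M_n-b_n$ follows from Lemma 4. For the lower tail only $r\le b_n=O(\log n)$ matters. In that range $\varepsilon_n\le Ce^{-r}$, and (1) gives the bound. ∎

## 5. Purely exponential tails

In the next two lemmas $\mu$ is irreducible. Then $\mathcal G(axb)\ge c_{a,b}\,\mathcal G(x)$ for fixed $a,b$ and all $x$. Put
$$\gamma(t)=\mathbb P(\exists k:\ w_k\in H,\ |w_k|\ge t),\qquad\Gamma(t)=\sum_{h\in H,\ |h|\ge t}\mathcal G(h).$$
By Lemma 2, the expected number of visits to $H$ is finite. The strong Markov property then gives
$$\gamma(t)\le\Gamma(t)\le C\gamma(t)\le CF(t).\tag{12}$$

The projection to $Y$ can move while the walk is far from $H$. The next lemma shows that such movement does not affect exponential bounds.

**Lemma 5.** *If $\kappa>0$ and $\Gamma(t)=O(e^{-\kappa t})$, then $F(t)=O(e^{-\kappa t})$.*

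*Proof.* Put $\Lambda=3K$ and $\delta=\frac12e^{-\kappa\Lambda}$. The set $\mathcal A=\{Z:u(Z)>\delta\}$ is finite by Lemma 4. For each $V\in\mathcal A$, choose $a_V\in G$ with $a_VV=Y$.

If $V,V'\in\mathcal A$ and $x^{-1}V=V'$, then $h=a_Vxa_{V'}^{-1}$ lies in $H$. It satisfies $|h|\ge d_V(1,x)-C$ and $\mathcal G(h)\ge c\,\mathcal G(x)$. Hence, for $V\in\mathcal A$ and all real $t$,
$$\sum_{x:\ x^{-1}V\in\mathcal A,\ d_V(1,x)\ge t}\mathcal G(x)\le Ce^{-\kappa t}.\tag{13}$$

Fix $Z$. Let $\tau_0=0$, and let $\tau_{j+1}$ be the first $k>\tau_j$ with $d_Z(w_{\tau_j},w_k)\ge2K$. Each such move has size at most $\Lambda$. Put $V_j=w_{\tau_j}^{-1}Z$. If $V_j\notin\mathcal A$, the conditional probability that $\tau_{j+1}<\infty$ is $u(V_j)\le\delta$.

Suppose $d_Z(1,w_k)\ge t$, with $\tau_J\le k<\tau_{J+1}$. Then $J\ge t/\Lambda-1$. So the probability that this happens with none of $V_0,\dots,V_J$ in $\mathcal A$ is at most $\delta^{t/\Lambda-1}$.

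Otherwise, let $a$ be the first and $j=J-b$ the last index in $[0,J]$ at which the sequence $(V_i)$ lies in $\mathcal A$. Then
$$V_j\in\mathcal A,\qquad d_Z(w_{\tau_a},w_{\tau_j})\ge t-(a+b+1)\Lambda.\tag{14}$$
For fixed $a$ and $b$, we apply the strong Markov property to three successive pieces.

- The probability that $(V_i)$ first enters $\mathcal A$ at index $a$ is at most $\delta^a$.
- Given the walk up to $\tau_a$, (13) bounds the expected number of $j\ge a$ satisfying (14).
- Given the walk up to such a $\tau_j$, the probability of $b$ further moves with $V_{j+1},\dots,V_{j+b}\notin\mathcal A$ is at most $\delta^{b-1}$.

Thus
$$f_Z(t)\le\delta^{t/\Lambda-1}+C\sum_{a,b\ge0}\delta^{a+b-1}e^{-\kappa(t-(a+b+1)\Lambda)}\le Ce^{-\kappa t}.\qquad∎$$

The next lemma is a standard Schottky-type gluing statement; compare [BMSS].

**Lemma 6.** *Assume (E1) or (E2). There are a finite partition of $H$ and a finite set $E\subset H$ such that, for all $a,b$ in the same part, some $e\in E$ satisfies $|aeb|\ge|a|+|b|-C$.*

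*Proof.* Under (E2), write $h=h'z$, with $h'$ in the finite-index subgroup and $z$ a coset representative. Partition $H$ according to $z$ and the first $j$ maximizing $\chi_j(h')$. For $a=a'z$ and $b=b'z$ in the same part,
$$|az^{-1}b|=|a'b'z|\ge\chi_j(a'b')-O(1)\ge|a|+|b|-O(1).$$

Under (E1), use the trivial partition. Take loxodromics $f_1,f_2,f_3$ with distinct attracting points and distinct repelling points, and put $e_j=f_j^N$. By hyperbolicity there is $C_3$, independent of $N$, with this property: for any point $x$ and either sign, at most one $j$ has Gromov product $(x\mid e_j^{\pm1}o)_o>C_3$.

So some $j$ has both $(a^{-1}o\mid e_jo)_o\le C_3$ and $(e_j^{-1}o\mid bo)_o\le C_3$. The broken geodesic through $o,ao,ae_jo,ae_jbo$ then has Gromov product at most $C_3$ at both corners. For a large fixed $N$ its middle side is long, so its length exceeds $d(o,ae_jbo)$ by a bounded amount. ∎

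*Proof of Theorem B.* If $\kappa<\theta$, the series in (2) converges by (12). If it converges at some $\kappa>0$, then $\Gamma(t)=O(e^{-\kappa t})$, so $\kappa\le\theta$ by Lemma 5. This proves (2).

Now assume (E1) or (E2). Let $\nu_t$ be the first-entrance distribution of the walk into $\{h\in H:|h|\ge t\}$. Its total mass is $\gamma(t)$, and one part of the partition carries a definite fraction of this mass. By Lemma 6, some $e\in E$ satisfies
$$(\nu_t\otimes\nu_t)\{(a,b):|aeb|\ge2t-C\}\ge c\,\gamma(t)^2.$$
Concatenate a first-entrance path, a fixed word for $e$, and a second first-entrance path. The strong Markov property gives constants $C_4$ and $c_4\le1$ with
$$\gamma(2t-C_4)\ge c_4\,\gamma(t)^2.$$
Thus $\psi(t)=c_4\gamma(t+C_4)$ satisfies $\psi(2t)\ge\psi(t)^2$ and $\psi\le F$. For $t>0$,
$$\psi(t)\le\lim_{j\to\infty}F(2^jt)^{2^{-j}}=e^{-\theta t}.$$
By (12) and Lemma 5, $F(t)=O(e^{-\theta t})$. Lemma 1 gives the matching lower bound. Substituting into (1) gives (3). ∎

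*Proof of Corollary C.* In [ST, §6] each orbit is shown to be a projection system. Conditions (A1)–(A3) are verified there using $\{h_1,h_2\}=\{g^{\pm l}\}$, $\{x_1,x_2\}=\{f^{\pm l}\}$ and $a_k=f^{lk}$. Here $g\in G$ and $f\in H$ are suitable elements, and $l$ is any large integer.

Let $\mu$ be irreducible, and let $d$ be the length of a nonempty word representing 1. If $d$ divides $l$, then $g^{\pm l}$ and $f^{\pm l}$ are words whose lengths are divisible by $d$. They can therefore be padded to a common length $p$. The same holds for $\check\mu$. So (A) holds and Theorem A applies.

It remains to check (E1) or (E2).

- For non-annular subsurfaces and for free factors, (E1) holds. The curve graph or factor graph of $Y$ is hyperbolic, and $H$ contains elements inducing independent loxodromics on it [MM1, BF].
- For annuli, the signed twisting number is a quasimorphism $\chi$ on a finite-index subgroup of $H$, and $|h|=|\chi(h)|+O(1)$ [MM2, §2.4]. So (E2) holds with $\pm\chi$.
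- In cases 3 and 4, $|\cdot|$ is a word length on $H$. If $H$ is non-elementary hyperbolic, (E1) holds.
- In the remaining cases $H$ contains some $\mathbb Z^d$ with finite index. It is classical that $|\cdot|$ is then within bounded distance of a polyhedral norm on $\mathbb Z^d$. Such a norm is a maximum of finitely many linear forms, which gives (E2).

We recall the proof of the classical fact. Each loop in the finite graph $\mathbb Z^d\backslash\mathrm{Cay}(H)$ has a displacement in $\mathbb Z^d$. Let $\|\cdot\|$ be the norm whose unit ball is the convex hull of the vectors displacement/length of the simple cycles. Decomposing a loop into simple cycles gives $|h|\ge\|h\|$. Conversely, write $h$ as a nonnegative combination of displacements of simple cycles, of total length $\|h\|$. Round the coefficients down, join the cycles to the base vertex, and correct the bounded error. This gives $|h|\le\|h\|+C$.

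For a finite union of orbits, let $\theta$ be the least of their exponents. Almost sure convergence is immediate. The right inequality in (3) follows from an orbit attaining the minimum. For the left inequality, repeat the local lemma argument of Section 4, letting $Z$ range over all the orbits in the definitions of $E_l$ and $\Omega_n$. ∎

**Example (a $\log\log n$ term).** Consider simple random walk on $\mathbb Z^d*\mathbb Z$, $d\ge2$, with its standard generators, and let $H=\mathbb Z^d$. A walk that leaves $H$ either returns at the same point or, with positive probability, never returns. So $\mathcal G|_H$ is a multiple of the Green function of a simple random walk on $\mathbb Z^d$ killed at a positive rate.

The Ornstein–Zernike asymptotics [MS] give a norm $\|\cdot\|$ with
$$\mathcal G(h)\asymp\|h\|^{-(d-1)/2}e^{-\|h\|}\qquad(h\ne0).$$
Measure closest-point projections to the cosets of $H$ in this norm. This is a projection system satisfying (A). The projection to a coset moves only through steps inside that coset, so $F=\gamma$. By (12), $F(t)\asymp t^{(d-1)/2}e^{-t}$ for $t\ge1$. Theorem A gives
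$$M_n=\log n+\tfrac{d-1}2\log\log n+O_{\mathbb P}(1).$$

## 6. Punctured torus bundles

In this section $G=\mathrm{SL}_2(\mathbb Z)$ acts on the upper half-plane $(\mathbb H^2,d)$, and $i=\sqrt{-1}$. Take $\mathcal S=\mathbb Q\cup\{\infty\}$ and $Y=\infty$. Declare distinct slopes transverse, and put
$$d_{gY}(x,y)=|\operatorname{Re}g^{-1}x(i)-\operatorname{Re}g^{-1}y(i)|.$$
Since $\operatorname{Im}x(i)\le1$ for all $x\in G$, (P1) holds. If $g\infty\ne\infty$, direct computation gives
$$|z-g\infty|\,|g^{-1}z-g^{-1}\infty|\le1,\qquad|g^{\pm1}(i)-g^{\pm1}\infty|\le1.$$
So (P2) holds with $B=3$, and (P3) holds with $s=2$. Condition (A) follows as in Corollary C, using powers of $T$ and of its transpose.

Here $H=\{\pm T^k\}$ and $|{\pm T^k}|=|k|$. The hitting probability $\mathcal G(x)/\mathcal G(1)$ is supermultiplicative, so the limits defining $\theta$ in Theorem D exist. By (2), this $\theta$ agrees with that of Theorem A.

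### 6.1 Fixed points of $w_n$

For hyperbolic $f$ with repelling and attracting fixed points $\nu^-,\nu^+$, let
$$\Xi(f)=\{(g^{-1}\nu^-,g^{-1}\nu^+):g\in G\}.$$

**Lemma 7.** *Fix $\delta\in(0,1)$ and a nonempty bounded open interval $I$. Almost surely, for all large $n$, the element $w_n$ is hyperbolic and:*

*(a) every $(x^-,x^+)\in\Xi(w_n)$ has $|x^+-x^-|\le(1+\delta)\theta^{-1}\log n$;*

*(b) some $(x^-,x^+)\in\Xi(w_n)$ has $x^\pm\in I+\mathbb Z$ and $|x^+-x^-|\ge(1-\delta)\theta^{-1}\log n$.*

*Proof.* Some convolution power of $\mu$ charges the identity and a basis of a nonabelian free subgroup. By the Kesten–Day theorem, $\sup_x\mathbb P(w_k=x)\le Ce^{-ck}$. The number of $g$ with $d(i,g(i))\le R$ is $O(e^{2R})$. Hence
$$\mathbb P\big(d(i,w_k(i))\le ck\big)\le Ce^{-ck}.\tag{15}$$
In particular, $w_k(i)$ converges almost surely to a boundary point. The law of the limit is stationary, so its support is $G$-invariant, and is therefore the whole circle. The same holds for $\check\mu$.

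For given $n$, extend the path periodically by $\tilde w_{k+ln}=w_n^lw_k$, for $0\le k<n$ and $l\in\mathbb Z$. Put $z_k=\tilde w_k(i)$, $m=\lceil\log^2n\rceil$ and $r=\lceil\log^3n\rceil$. Any $n$ consecutive steps of this path are independent with law $\mu$. By (15) and Borel–Cantelli, almost surely for all large $n$,
$$d(z_j,z_k)\ge c|j-k|\quad\text{whenever }m\le|j-k|\le n.$$

So, in the metric $d/m$, the map $l\mapsto z_{lm}$ is uniformly bi-Lipschitz on intervals of length $n/m$. These rescaled metrics are uniformly hyperbolic, and $n/m\to\infty$. The local-to-global principle for quasigeodesics [CDP, Chapter 3] gives, for large $n$,
$$d(z_j,z_k)\ge c|j-k|-Cm\quad\text{for all }j,k.$$
Hence $w_n$ is hyperbolic, and $z_k\to\nu^\pm$ as $k\to\pm\infty$. By the Morse lemma in the rescaled metric, every point of the axis is within $Cm$ of some $z_j$.

A bounded step at distance $R$ from $i$ has spherical length $O(e^{-R})$. Since $\sum_{k\ge r}e^{Cm-ck}\to0$, we obtain:

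> $(*)$ If $\phi\in\mathrm{PSL}_2(\mathbb R)$ and $d(i,\phi z_j)\le Cm$, then $\phi z_{j\pm r}$ is within spherical distance $o(1)$ of $\phi\nu^\pm$, uniformly in $\phi$ and $j$.

(a) Let $x^\pm=g^{-1}\nu^\pm$. Let $\phi$ be $g^{-1}$ followed by the increasing affine map taking $\{x^-,x^+\}$ to $\{-1,1\}$. Then $\phi^{-1}(i)$ lies on the axis, so $(*)$ applies for some $j$. It gives
$$d_{gY}(\tilde w_{j-r},\tilde w_{j+r})=(1+o(1))\,|x^+-x^-|.$$
Split the window $[j-r,j+r]$ at a multiple of $n$, if it contains one. By periodicity, the left side is at most $M_n'+M^*_{2r}$, where
$$M_n'=\sup\{d_Z(w_l,w_k):Z\in\mathcal S,\ 0\le l\le n,\ l\le k\le l+2r\}.$$
The sequence $M_n'$ is nondecreasing, and Lemma 4 gives $\mathbb P(M_n'>t)\le CnrF(t-6K)$. Borel–Cantelli along powers of 2 gives $\limsup M_n'/\log n\le1/\theta$ almost surely. By Section 4, $M^*_{2r}=O(\log\log n)$ almost surely. This proves (a).

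(b) Choose an integer $k$ with $|k|=\lceil(1-\delta/2)\theta^{-1}\log n\rceil$, whose sign realizes the minimum defining $\theta$. The walk hits $T^k$ within $r$ steps with probability at least
$$(\mathcal G(T^k)-Ce^{-cr})/\mathcal G(1)=n^{-1+\delta/2+o(1)}.$$
Let $V$ be an open disc centred in $I$ with $\overline V\cap\mathbb R\subset I$. By full support, $w_r(i)$ and $\check w_r(i)$ each lie in $V$ with probability at least $c$ for large $n$.

Call a block $[j-r,j+2r]\subset[0,n]$ *successful* if:

- $w_j^{-1}w_{j-r}(i)\in V$;
- the first $\tau\ge j$ with $w_\tau=w_jT^k$ is at most $j+r$;
- $w_\tau^{-1}w_{\tau+r}(i)\in V$.

By the strong Markov property, a block is successful with probability at least $n^{-1+\delta/2+o(1)}$. There are $\lfloor n/3r\rfloor$ independent blocks. By Borel–Cantelli, almost surely one is successful for every large $n$.

Apply $(*)$ with $\phi=w_j^{-1}$ and with $\phi=w_\tau^{-1}$. This gives $w_j^{-1}\nu^-\in I$ and $w_j^{-1}\nu^+\in I+k$, which proves (b). ∎

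### 6.2 An asymptotic length formula

Choose generators $\alpha,\beta$ of the fundamental group of the punctured torus so that $\alpha$ has slope $\infty$ and $\alpha^j\beta$ has slope $j$. We use the following facts from Minsky [Mi].

**(M1)** (Theorems A and B.) For distinct $x^\pm\in\mathbb R\cup\{\infty\}$ there is a unique marked punctured torus group $Q(x^-,x^+)$ with these end invariants. The map $Q$ is continuous in the algebraic topology and equivariant under change of marking. Complex conjugation exchanges the two ends.

**(M2)** (Pivot Theorem 4.1.) For irrational $x^\pm$, let $\lambda$ be the complex length of $\alpha$, with $|\operatorname{Im}\lambda|\le\pi$. Put $\ell(x^-,x^+)=\operatorname{Re}\lambda$ and $\omega=2\pi i/\lambda$. If $\ell$ is small enough or $|x^+-x^-|$ is large enough, then $\omega$ is within a universal hyperbolic distance of $\pm(x^+-x^-)+i$. The sign is a matter of convention.

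**(M3)** (The Maskit slice; see §12.3.) For $x\in\mathbb R$, the group $Q(\infty,x)$ has the normal form
$$\alpha\mapsto\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad\beta\mapsto\begin{pmatrix}-i\eta(x)&-i\\-i&0\end{pmatrix},$$
so that $\operatorname{tr}^2(\alpha^j\beta)=-(\eta(x)+2j)^2$. The curve $\eta$ is continuous and avoids $\mathbb R$. Up to complex conjugation, it is the boundary of the Maskit slice.

Changing the marking by $T$ changes $\eta$ by $\pm2$. So $y(x)=|\operatorname{Im}\eta(x)|$ is continuous, positive and 1-periodic. We define $y_0=\min y$.

The next lemma uses the Kerckhoff–Thurston re-marking trick. Closely related limits are computed by Ito [It].

**Lemma 8.** *Uniformly as $|x^+-x^-|\to\infty$ with $x^\pm$ irrational,*
$$\ell(x^-,x^+)\,|x^+-x^-|^2=\pi\big(y(x^-)+y(x^+)\big)+o(1).$$

*Proof.* By periodicity and compactness, it suffices to treat sequences with $x^-\to\xi^-$ and $x^+-k\to\xi^+$, where $\xi^\pm\in\mathbb R$, $k\in\mathbb Z$ and $|k|\to\infty$. By (M1),
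$$Q(x^-,x^+)\to Q(\xi^-,\infty),\qquad Q(x^--k,x^+-k)\to Q(\infty,\xi^+).$$
Let $t_j=\operatorname{tr}^2(\alpha^j\beta)$ in $Q(x^-,x^+)$. For $j=0,1$ we obtain
$$t_j\to-\big(\overline{\eta(\xi^-)}+2j\big)^2,\qquad t_{k+j}\to-\big(\eta(\xi^+)+2j\big)^2.\tag{16}$$
By (M2), $|\omega|=|k|+O(1)$. In particular $\lambda\to0$.

Diagonalize $\alpha$. Since $\operatorname{tr}[\alpha,\beta]=-2$, the product of the diagonal entries of $\beta$ is $\coth^2(\lambda/2)$. Write these entries as $\pm i\coth(\lambda/2)e^{\pm\zeta\lambda/2}$. Then
$$t_j=-4\coth^2(\lambda/2)\,\sinh^2\big((j+\zeta)\lambda/2\big)\qquad(j\in\mathbb Z).$$
This expression is unchanged when $\zeta$ is shifted by $\omega$.

As $t_0$ is bounded, $\zeta\lambda/2\in\pi i\mathbb Z+O(|\lambda|)$. We may therefore take $\zeta$ bounded. Then $t_j=-(2\zeta+2j)^2+o(1)$ for $j=0,1$. Subtracting these two relations and using (16) gives $2\zeta\to\overline{\eta(\xi^-)}$.

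The same argument for $t_k$ and $t_{k+1}$ gives integers $q$ with $2(\zeta+k-q\omega)\to\eta(\xi^+)$. Hence
$$q\omega=k+\tfrac12\big(\overline{\eta(\xi^-)}-\eta(\xi^+)\big)+o(1).$$
Since $|\omega|=|k|+O(1)$, eventually $q=\pm1$. The function $\operatorname{Im}\eta$ has constant sign and $\operatorname{Im}\omega>0$, so $\operatorname{Im}\omega\to\frac12(y(\xi^-)+y(\xi^+))$. The lemma follows from $\ell=2\pi\operatorname{Im}\omega/|\omega|^2$. ∎

### 6.3 Proof of Theorem D

Up to orientation, the fibre group of $\mathbf M(w_n)$ is $Q(\nu^-,\nu^+)$. So the lengths of the essential nonperipheral simple curves of the fibre are the numbers $\ell(x^-,x^+)$ with $(x^-,x^+)\in\Xi(w_n)$.

Apply Lemma 7(b) with an interval on which $y\le y_0+\delta$, then apply Lemma 8 and let $\delta\to0$. Almost surely,
$$\limsup_{n\to\infty}\ \operatorname{sys}(\mathbf M(w_n))\log^2n\le2\pi y_0\theta^2.$$
In particular the systole tends to zero.

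A sufficiently short primitive geodesic is homotopic to a simple curve in the fibre, as in [ST, §7]. Indeed, if it had nonzero degree over the base circle, it would meet a pleated surface homotopic to the fibre. That surface has area $2\pi$, so a homotopically nontrivial loop of universally bounded length passes through the intersection point. For a short enough geodesic, this loop lies in its Margulis tube and is a nonzero power of it. This is impossible, because the loop has degree zero. So the geodesic lies in the fibre group, where sufficiently short primitive geodesics are homotopic to simple curves ([Ot]; see also [Mi, §6.3]).

Thus, for large $n$, the systole equals $\ell(x^-,x^+)$ for a pair in $\Xi(w_n)$. By (M2), $|x^+-x^-|\to\infty$. Lemmas 7(a) and 8 now give, almost surely,
$$\liminf_{n\to\infty}\ \operatorname{sys}(\mathbf M(w_n))\log^2n\ge2\pi y_0\theta^2.\qquad∎$$
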